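\documentclass[11pt]{amsart}

\usepackage{amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CY}{\mathcal{C}}
\newcommand{\GR}{\mathcal{G}}
\newcommand{\TR}{\mathcal{T}}
\newcommand{\onto}{\overset{\textnormal{\tiny{onto}}}{\longrightarrow}}
\DeclareMathOperator{\re}{Re}
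\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Mod}{Mod}

\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Harmonic mapping problem]{Harmonic mapping problem \\ and necklaces of ellipses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the Harmonic Mapping Problem for arbitrary nondegenerate doubly connected domains, up to an absolute constant factor in the conformal modulus. For a thin target, the largest admissible modulus is comparable to the reciprocal of the least number of overlapping ellipses that go around the hole. For the Teichm\"uller and Gr\"otzsch rings we find the exact necessary and sufficient conditions, which answers two questions of Iwaniec, Kovalev and Onninen.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Conformal equivalence of doubly connected domains is decided by one number. Let us call a domain $\Omega\subset\C$ a \emph{ring} if $\widehat\C\setminus\Omega$ has two components, neither of which is a point. The bounded component is the \emph{hole} of $\Omega$. A ring is a conformal image of an annulus $A(r,R)=\{z\colon r<\abs z<R\}$, and the number in question is $\Mod\Omega=\log(R/r)$.

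The Harmonic Mapping Problem is to decide whether there is a harmonic homeomorphism $h\colon\Omega\onto\Omega^*$. The answer depends on $\Omega$ only through its modulus, but it depends on the shape of $\Omega^*$. For a round target it was conjectured by Nitsche~\cite{Ni}, in connection with minimal graphs, and established by Iwaniec, Kovalev and Onninen~\cite{IKO1}.

\begin{theorema}
A ring $\Omega$ admits a harmonic homeomorphism onto $A(r,R)$ exactly when $\cosh\Mod\Omega\le R/r$.
\end{theorema}

The same authors took up general targets in~\cite{IKO2}. They looked for conditions that compare $\Mod\Omega$ with an affine invariant of $\Omega^*$, and for this purpose introduced the \emph{affine modulus}
\[
\Mod_@\Omega^*=\sup\{\Mod\phi(\Omega^*)\colon\ \phi\text{ is an $\R$-affine automorphism of }\C\}.
\]
Their results are as follows. One case of part (ii) was supplied by Kovalev and Li~\cite{KL}.

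\begin{theoremb}
Let $\Omega$ and $\Omega^*$ be rings, and $\tau=\Mod\Omega$.
\begin{enumerate}
\item[(i)] If there is a harmonic homeomorphism $\Omega\onto\Omega^*$, then $\Mod_@\Omega^*\ge\tau\Phi(\tau)$, where $\Phi$ is an explicit positive function with $\Phi(\tau)\to1$ as $\tau\to\infty$.
\item[(ii)] If $\Mod_@\Omega^*>\tau$, then such a homeomorphism exists.
\end{enumerate}
\end{theoremb}

The two conditions nearly agree for thick rings. For thin rings they are far apart, because $\Phi(\tau)$ is exponentially small in $1/\tau$. Later work has not closed this gap. Energy minimization produces harmonic homeomorphisms between bounded rings when $\Mod\Omega\le\Mod\Omega^*$~\cite{IKKO}. Kovalev and Li~\cite{KL} showed that $\Mod\Omega$ may exceed $\Mod\Omega^*$ by a small amount depending on the target, if the latter is Dini-smooth. The recent papers~\cite{DLLM,Ka,KLZ} concern rotationally symmetric targets.

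We shall see that the affine modulus cannot close the gap. It uses a single affine transformation for the entire ring, whereas a harmonic mapping can change from one transformation to another on its way around the hole. The following invariant counts the changes. By an \emph{ellipse} we mean an affine image of the open unit disk $\DD$. The ellipse $\frac12E$ is obtained by shrinking $E$ about its center.

\begin{definition}\label{girth}
Two ellipses $E$ and $E'$ are \emph{adjacent} if $\frac12E\subset E'$ and $\frac12E'\subset E$. A \emph{necklace} in a ring $\Omega$ is a cyclic sequence of ellipses $E_1,\dots,E_N\subset\Omega$, each adjacent to the next, such that the closed polygon through their centers has nonzero winding number about the hole. The \emph{affine girth} $N(\Omega)$ is the least number of ellipses in a necklace.
\end{definition}

Our main results are a necessary condition and a sufficient condition that match for all rings. No regularity of the boundary is assumed, and the rings may be unbounded.

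\begin{theorem}\label{necessary}
There is an absolute constant $C$ with the following property. If $h\colon\Omega\onto\Omega^*$ is a harmonic homeomorphism between rings, then
\begin{equation}\label{nec}
\min\{\Mod\Omega,\,1\}\le\frac{C}{N(\Omega^*)}
\quad\text{and}\quad
\Mod\Omega\le\Mod_@\Omega^*+\frac{C}{N(\Omega^*)}.
\end{equation}
\end{theorem}

\begin{theorem}\label{sufficient}
There is an absolute constant $c>0$ with the following property. If the rings $\Omega$ and $\Omega^*$ satisfy
\begin{equation}\label{suf}
\Mod\Omega<\max\Big\{\Mod_@\Omega^*,\ \frac{c}{N(\Omega^*)}\Big\},
\end{equation}
then there is a harmonic homeomorphism $h\colon\Omega\onto\Omega^*$.
\end{theorem}

Let the \emph{critical modulus} $M(\Omega^*)$ be the supremum of the moduli of all rings that admit a harmonic homeomorphism onto $\Omega^*$. Every smaller modulus is then admissible (Proposition~\ref{straighten}). The two theorems say that
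\begin{equation}\label{solution}
M(\Omega^*)\asymp\Mod_@\Omega^*+\frac1{N(\Omega^*)}
\end{equation}
with absolute constants, and that $M(\Omega^*)\asymp 1/N(\Omega^*)$ whenever $M(\Omega^*)\le1$.

For a convex ring the answer can be expressed by a classical quantity, whose definition is recalled in Section~\ref{girthsection}.

\begin{corollary}\label{convex}
Let $L$ be a bounded convex domain and $K\subset L$ a compact convex set with nonempty interior. If $P$ is the perimeter of $K$ in the Hilbert metric of $L$, then
\[
\frac{c'}{1+P}\le M(L\setminus K)\le\frac{2\pi^2}{P},
\]
where $c'>0$ is an absolute constant.
\end{corollary}

The constants in~\eqref{nec} and~\eqref{suf} differ, and we have no exact formula for $M(\Omega^*)$ in general. We do obtain one for the Teichm\"uller and Gr\"otzsch rings
\[
\TR(s)=\C\setminus([-1,0]\cup[s,\infty)),\qquad \GR(r)=\C\setminus(\overline\DD\cup[r,\infty)),
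\]
where $s>0$ and $r>1$. Put
\begin{equation}\label{lambda}
\lambda(s,\beta)=\frac1\pi\int_0^s\sqrt{\frac{x(x+1)(s-x)}{\beta(1-\beta)(s+\beta)}}\,\frac{dx}{x+\beta},
\qquad \Lambda(s)=\min_{0<\beta<1}\lambda(s,\beta).
\end{equation}

\begin{theorem}\label{exact}
Let $s,t>0$.
\begin{enumerate}
\item[(i)] A harmonic homeomorphism $\TR(s)\onto\TR(t)$ exists if and only if $t\ge\Lambda(s)$.
\item[(ii)] A harmonic homeomorphism $\TR(s)\onto\GR(1+2t)$ exists if and only if $t>\Lambda(s)$.
\end{enumerate}
\end{theorem}

Every ring is conformally equivalent to exactly one $\TR(s)$. For $\GR(r)$ the mapping $z+1/z$ gives $s=(r-1)^2/(4r)$. Thus Theorem~\ref{exact} solves the Teichm\"uller--Nitsche and Gr\"otzsch--Nitsche problems posed in~\cite[Question~5.1]{IKO2}.

Section~\ref{girthsection} is devoted to the affine girth and derives Corollary~\ref{convex} from Theorem~\ref{sufficient}. Theorems~\ref{necessary}, \ref{sufficient} and~\ref{exact} are proved in Sections~\ref{necessarysection}, \ref{sufficientsection} and~\ref{exactsection}. Our model for a ring of modulus $\tau$ is the cylinder
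\[
\CY_\tau=\{z=x+iy\in\C/2\pi\Z\colon\ \abs y<\tau/2\}.
\]
We use Lewy's theorem freely: a locally injective harmonic mapping has nonvanishing Jacobian. If the Jacobian is positive, then the \emph{dilatation} $\omega=\overline{h_{\bar z}}/h_z$ is holomorphic and $\abs\omega<1$. See~\cite{Du} for these facts.

\section{Affine girth and Hilbert perimeter}\label{girthsection}

Every ring contains a necklace, for instance one made of small equal disks. Affine transformations take necklaces to necklaces. Hence $N(\Omega)$ is a finite affine invariant.

We first turn a necklace into a loop of ellipses that moves with bounded speed relative to itself. Here $\C$ is identified with $\R^2$, and $\norm{\cdot}$ is the operator norm.

\begin{lemma}\label{loop}
Let $N=N(\Omega)$. There are continuous $N$-periodic functions $\gamma\colon\R\to\Omega$ and $A\colon\R\to GL_2(\R)$, with $\det A>0$, such that the loop $\gamma$ is not contractible in $\Omega$ and, for all $s,s'\in\R$,
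\begin{gather}
\gamma(s)+\tfrac12A(s)\DD\subset\Omega,\label{inside}\\
\norm{A(s)^{-1}A(s')-I}+\abs{A(s)^{-1}(\gamma(s')-\gamma(s))}\le2\big(e^{24\abs{s-s'}}-1\big).\label{slow}
\end{gather}
\end{lemma}

\begin{proof}
Write the ellipses of a shortest necklace as $E_j=\gamma(j)+A(j)\DD$, $j\in\Z$, where $A(j)$ is lower triangular with positive diagonal. Extend $\gamma$ and $A$ to $\R$ by linear interpolation. For $j\le s\le j+1$ the set in~\eqref{inside} lies in the convex hull of $\frac12E_j\cup\frac12E_{j+1}$, hence in $E_j$.

Let $B=A(j)^{-1}A(j+1)$. Adjacency gives
\[
\norm B\le2,\qquad\norm{B^{-1}}\le2,\qquad\abs{A(j)^{-1}(\gamma(j+1)-\gamma(j))}\le1.
\]
The matrix $B$ is triangular with diagonal entries in $[\frac12,2]$. So a convex combination of $I$ and $B$ has norm at most $2$ and determinant at least $\frac14$, and its inverse has norm at most $8$. It follows that $\norm{A^{-1}A'}\le24$ and $\abs{A^{-1}\gamma'}\le8$ off the integers. Gronwall's inequality yields~\eqref{slow}.
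\end{proof}

Now let $L$ be a bounded convex domain. For $p\in L$ and $v\in\R^2$, let $t_\pm$ be the supremum of the numbers $t$ with $p\pm tv\in L$. The \emph{Hilbert metric} $d$ of $L$ is the length metric of the norms
\[
\norm v_p=\frac12\Big(\frac1{t_+}+\frac1{t_-}\Big).
\]
Line segments are shortest paths for $d$. By the existence of supporting lines,
\begin{equation}\label{funk}
\frac1{t_\pm}=\sup_\ell\frac{\mp\nabla\ell\cdot v}{\ell(p)},
\end{equation}
where $\ell$ runs over the affine functions that are positive in $L$. In particular, each $\log\ell$ is $2$-Lipschitz with respect to $d$. Using~\eqref{funk} again we obtain
\begin{equation}\label{normchange}
\norm v_q\le e^{2d(p,q)}\norm v_p.
\end{equation}
Thus small Hilbert balls behave like slowly varying ellipses, an observation familiar from the approximation of convex bodies~\cite{AM}.

\begin{lemma}\label{rolling}
In the setting of Corollary~\ref{convex}, $N(L\setminus K)\le40\lceil20P\rceil$.
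\end{lemma}

\begin{proof}
Divide $\partial K$ by points $p_j$ into $\lceil20P\rceil$ arcs of Hilbert length at most $\frac1{20}$. Fix a supporting line of $K$ at each $p_j$. By John's theorem there are Euclidean norms $\abs\cdot_j$ with $\norm v_{p_j}\le\abs v_j\le\sqrt2\,\norm v_{p_j}$. By~\eqref{normchange}, two consecutive norms differ by a factor of at most $\sqrt2\,e^{1/10}<2$.

Let us measure in the norm $\abs\cdot_j$. The disk of radius $\frac12$ about $p_j$ lies in $L$, and the arc from $p_j$ to $p_{j+1}$ has length less than $\frac1{10}$. Roll a disk of radius $\frac1{10}$ along the outside of this arc, starting tangent to the chosen line at $p_j$ and ending tangent to the chosen line at $p_{j+1}$. The disk stays in $L\setminus K$, and its center travels at most $(1+2\pi)/10<1$. So the motion can be made in $20$ steps between adjacent disks.

It remains to pass from the last disk of one arc to the first disk of the next. Both ellipses have $p_{j+1}$ on the boundary. Both lie in the convex part of $L\setminus K$ cut off by the supporting line at that point. In suitable affine coordinates they are $\DD$ and $b+B\DD$, where $\abs b\le3$ and $B$ is symmetric with eigenvalues in $[\frac12,2]$. The ellipses $\sigma b+((1-\sigma)I+\sigma B)\DD$, $0\le\sigma\le1$, lie in their convex hull. They are adjacent when $\sigma$ changes by $\frac1{20}$, because $2(3+\frac12)/20<\frac12$. This takes $20$ more steps. The centers of all our ellipses go once around $K$.
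\end{proof}

\begin{proof}[Proof of Corollary~\ref{convex}]
The lower bound follows from Lemma~\ref{rolling} and Theorem~\ref{sufficient}. For the upper bound we use Harnack's inequality, which also underlies Weitsman's estimate for round annuli~\cite{We}.

Let $h\colon\CY_\tau\onto L\setminus K$ be a harmonic homeomorphism. A positive harmonic function $u$ in the strip $\abs y<\tau/2$ satisfies $\abs{\nabla u}\le(\pi/\tau)u$ on the real axis. Apply this to $u=\ell\circ h$ in~\eqref{funk}. It shows that the Jordan curve $\Gamma=h(\{y=0\})$ has Hilbert length at most $2\pi^2/\tau$.

This length is at least $P$. Indeed, let $p_j$ be the vertices of a convex polygon inscribed in $K$. Prolong the side $[p_{j-1},p_j]$ beyond $p_j$ until it first meets $\Gamma$, at $q_j$. The prolongations are disjoint, so the points $q_j$ lie on $\Gamma$ in cyclic order. Summing the inequalities
\[
d(p_j,p_{j+1})+d(p_{j+1},q_{j+1})\le d(p_j,q_j)+d(q_j,q_{j+1}),
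\]
we see that the polygon is no longer than $\Gamma$.
\end{proof}

\begin{remark}\label{examples}
Let $0\in L$ and $\Omega_\varepsilon=L\setminus(1-\varepsilon)\overline L$. As $\varepsilon\to0$ we have $\Mod_@\Omega_\varepsilon\asymp\varepsilon$. The upper bound is Carleman's inequality, see~\cite[\S2]{IKO2}, and the lower bound comes from a radial bi-Lipschitz mapping onto a round annulus. If $L$ is a disk, then $P\asymp\varepsilon^{-1/2}$ and $M(\Omega_\varepsilon)\asymp\sqrt\varepsilon$, in agreement with Theorem~A. If $L$ is a polygon, each side of the hole has Hilbert length $\log(1/\varepsilon)+O(1)$, so that
\[
M(\Omega_\varepsilon)\asymp\frac1{\log(1/\varepsilon)}.
\]
Hence no function of the affine modulus alone can replace the right side of~\eqref{solution}.
\end{remark}

\section{Proof of Theorem~\ref{necessary}}\label{necessarysection}

Let $S_H^0$ be the class of injective harmonic mappings $F\colon\DD\to\C$ with $F(0)=0$ and $DF(0)=I$. We need two results of Clunie and Sheil-Small~\cite{CS}; see also~\cite[Ch.~5 and~6]{Du}.

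\begin{theoremc}
The class $S_H^0$ is compact under locally uniform convergence. The image of each $F\in S_H^0$ contains the disk $\frac1{16}\DD$.
\end{theoremc}

By compactness there is an absolute constant $\delta\in(0,1)$ such that
\begin{equation}\label{delta}
\abs{F(\zeta)}\le\tfrac1{64},\qquad\norm{DF(\zeta)}\le\tfrac32\qquad\text{for }F\in S_H^0,\ \abs\zeta\le\delta.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{necessary}]
We may take $\Omega=\CY_\tau$. Let $r=\frac12\min\{\tau,1\}$. For real $x$ the mapping
\[
F_x(\zeta)=\frac1r\,Dh(x)^{-1}\big(h(x+r\zeta)-h(x)\big)
\]
belongs to $S_H^0$. Therefore the ellipse $E_x=h(x)+\frac r{16}Dh(x)\DD$ lies in $\Omega^*$. If $\abs{x-x'}\le\delta r$, then $\frac12E_{x'}\subset E_x$ by~\eqref{delta}, since $\frac1{64}+\frac32\cdot\frac1{32}=\frac1{16}$. By symmetry $E_x$ and $E_{x'}$ are adjacent.

Choose $\lceil2\pi/(\delta r)\rceil$ equally spaced points on the circle $y=0$. The image of the arc between two consecutive points lies in one of the corresponding ellipses. So the polygon through the centers is homotopic in $\Omega^*$ to the image of the circle, and we have a necklace. This proves
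\begin{equation}\label{first}
N(\Omega^*)\le\frac{C_1}{\min\{\tau,1\}}
\end{equation}
with an absolute constant $C_1$.

Next we refine the argument of~\cite[\S3]{IKO2} to show that
\begin{equation}\label{seven}
\tau\le\Mod_@\Omega^*+7.
\end{equation}
Assume $\tau>7$, and compose $h$ with an affine transformation so that $Dh(0)=I$. The dilatation $\omega(z)=\sum c_ne^{inz}$ then vanishes at $0$, and $\abs{c_n}\le e^{-\abs n\tau/2}$. With $q=e^{\abs y-\tau/2}$ this gives
\[
\abs{\omega(z)}=\abs{\omega(z)-\omega(0)}\le\frac{4q}{1-q}.
\]
For $\abs y\le\tau/2-3$, the maximal distortion $K(y)$ of $h$ on the circle at height $y$ thus satisfies $1/K(y)\ge1-9q$. A function $U(y)$, transplanted to $\Omega^*$ by $h$, has Dirichlet integral at most $2\pi\int K(U')^2\,dy$. Taking $U'$ proportional to $1/K$ on this range, and zero outside it, we obtain
\[
\Mod h(\Omega)\ge\int_{\abs y\le\tau/2-3}\frac{dy}{K(y)}\ge\tau-6-18e^{-3}>\tau-7.
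\]
This is~\eqref{seven}.

If $\tau\le1$, then $\tau\le C_1/N(\Omega^*)$ by~\eqref{first}. If $\tau>1$, then $N(\Omega^*)\le C_1$ and we use~\eqref{seven}. In both cases~\eqref{nec} holds with $C=7C_1$.
\end{proof}

\section{Proof of Theorem~\ref{sufficient}}\label{sufficientsection}

A necklace may cross itself many times, and it says nothing about most of the target. We therefore begin by showing that neither injectivity nor surjectivity has to be arranged by hand. A mapping between rings is called \emph{essential} if it is not homotopic to a constant.

\subsection{From immersions to homeomorphisms}

\begin{proposition}\label{straighten}
Let $\Omega$ and $\Omega^*$ be rings. Suppose that there is an essential, locally injective harmonic mapping $h$ of $\Omega$ into $\Omega^*$. Then for each $0<\tau<\Mod\Omega$ there is a harmonic homeomorphism $\CY_\tau\onto\Omega^*$.
\end{proposition}

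We prescribe the dilatation and solve a Beltrami equation for the inverse mapping, in the spirit of the mapping theorem of Hengartner and Schober~\cite{HS}. The modulus is controlled by counting fixed points, a method known from the work of He and Schramm on circle domains~\cite{HeS}.

\begin{proof}
If $\tau\le\Mod\Omega^*$, use Theorem~B(ii) or a conformal mapping. So let $\tau>\Mod\Omega^*$. We may assume that $\Omega$ is a cylinder containing $\overline{\CY_\tau}$. Replacing $h(z)$ by $h(\bar z)$ if necessary, we may also assume that $h$ preserves orientation. Its dilatation satisfies $\abs\omega\le k<1$ on $\overline{\CY_\tau}$.

\textbf{Step 1.} \emph{A fixed point problem.} Let $\mathcal B$ be the set of continuous functions $\mu\colon\Omega^*\to\C$ with $\abs\mu\le k$, in the topology of locally uniform convergence. Given $\mu\in\mathcal B$ and $\abs y\le\tau/2$, the measurable Riemann mapping theorem provides a number $m=m(\mu)$ and a quasiconformal homeomorphism
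\[
\psi\colon\Omega^*\onto\CY_m,\qquad\psi_{\bar w}=\mu\,\psi_w.
\]
It is unique up to a sign and a real additive constant. We fix these by requiring that $\psi\circ h$ have degree $n\ge1$ on horizontal circles, and that $\re\psi(h(iy))=0$ in $\R/2\pi\Z$.

The pairs $(m,\psi)$ form a relatively compact family and depend continuously on $(\mu,y)$. To see this, identify $\Omega^*$ and $\CY_m$ conformally with round annuli of inner radius $1$. Repeated reflection extends the mappings $\psi$ to uniformly quasiconformal homeomorphisms of $\widehat\C$ that preserve $0$, $\infty$ and the unit circle. These form a compact family. If $(\mu_j,y_j)\to(\mu,y)$, every limit of the mappings $\psi_j$ has Beltrami coefficient $\mu$, see~\cite[\S5.3]{AIM}, and has the required normalization. By uniqueness it equals $\psi$.

Let $\rho$ be the nearest point retraction of $\C/2\pi\Z$ onto $\overline{\CY_\tau}$, and $\chi$ that of $\R$ onto $[0,1]$. Consider the transformation
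\[
(\mu,y,\sigma)\longmapsto\Big(-\sigma\,\overline{\omega\circ\rho\circ\psi},\quad\im\rho\big(\psi(h(iy))\big),\quad\chi(\sigma+\tau-m)\Big)
\]
of the closed convex set $\mathcal B\times[-\tau/2,\tau/2]\times[0,1]$ into itself. It is continuous and has relatively compact image. By the Schauder--Tychonoff theorem it has a fixed point $(\mu,y,\sigma)$.

We have $\sigma\ne0$, for otherwise $\mu=0$ and $m=\Mod\Omega^*<\tau$, which makes the third component positive. Hence either $m=\tau$, or else $m<\tau$ and $\sigma=1$. In both cases $\rho\circ\psi=\psi$. Therefore $f=\psi^{-1}\colon\CY_m\onto\Omega^*$ satisfies
\begin{equation}\label{beltrami}
\overline{f_{\bar z}}=\sigma\omega f_z,\qquad f(iy)=h(iy).
\end{equation}
Applying $\partial/\partial\bar z$ in the sense of distributions, we get $\overline{\Delta f}=\sigma\omega\,\Delta f$. Since $\abs{\sigma\omega}<1$, the homeomorphism $f$ is harmonic. It remains to rule out $m<\tau$.

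\textbf{Step 2.} \emph{Counting coincidences.} Suppose that $m<\tau$, so that $\sigma=1$. Put $G=\psi\circ h\colon\overline{\CY_\tau}\to\CY_m$ and
\[
\Theta(z)=1-e^{i(G(z)-z)}.
\]
On the lower boundary circle of $\CY_\tau$ the exponential has modulus less than $1$, so $\Theta$ has winding number $0$. On the upper circle it has modulus greater than $1$, so $\Theta$ has winding number $n-1$ in the direction of increasing $x$. The total winding number of $\Theta$ along the oriented boundary is therefore $1-n\le0$.

The zeros of $\Theta$ are the zeros of $g=f-h$ in $\CY_m$. By~\eqref{beltrami} there is at least one. The function $g$ is not identically zero, because $h(\overline{\CY_\tau})$ is a compact subset of $\Omega^*=f(\CY_m)$. It is harmonic and satisfies $\overline{g_{\bar z}}=\omega g_z$. Hence near a zero $z_0$
\[
g(z)=a(z-z_0)^j+\overline{\omega(z_0)\,a(z-z_0)^j}+o(\abs{z-z_0}^j),\qquad a\ne0,\quad j\ge1.
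\]
So $z_0$ is an isolated zero of index $j$. Moreover,
\[
z-G(z)=\psi(f(z))-\psi(h(z))=\big(D\psi(f(z_0))+o(1)\big)g(z),
\]
and $\det D\psi>0$ by Lewy's theorem. Thus $\Theta$ also has index $j$ at $z_0$. The sum of the indices of $\Theta$ is positive, which is a contradiction.
\end{proof}

\subsection{From necklaces to immersions}

We now follow the loop of Lemma~\ref{loop} slowly, while circling inside the current ellipse. The circling keeps the Jacobian positive. This device resembles the spirals of Nash~\cite{Na}.

Let $\gamma$ and $A$ be given by Lemma~\ref{loop} for $\Omega^*$, and let $N=N(\Omega^*)$. Put $\varepsilon=1/(2\pi n)$, where the positive integer $n$ is to be chosen. Define entire functions, with values in $\C^2$ and in complex matrices, by
\[
\tilde\gamma(z)=\frac1{\sqrt\pi}\int_\R e^{-(z-u)^2}\gamma(\varepsilon u)\,du,\qquad
\tilde A(z)=\frac1{\sqrt\pi}\int_\R e^{-(z-u)^2}A(\varepsilon u)\,du.
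\]
Taking real parts componentwise, set
\[
h(z)=\re\left[\tilde\gamma(z)+\frac{e^{iz}}{10}\,\tilde A(z)\begin{pmatrix}1\\-i\end{pmatrix}\right]\in\R^2.
\]
This mapping is harmonic and has period $2\pi nN$.

Fix $z=x+iy$ with $\abs y\le1$, and write $A_0=A(\varepsilon x)$ and $\gamma_0=\gamma(\varepsilon x)$. The kernel $\pi^{-1/2}e^{-(z-u)^2}$ has integral $1$, and its $z$-derivative has integral $0$. Both are bounded by an absolute multiple of $(1+\abs{x-u})e^{-(x-u)^2}$. Also $e^{24\varepsilon\abs{x-u}}-1\le\varepsilon e^{24\abs{x-u}}$. Hence~\eqref{slow} shows that
\[
A_0^{-1}(\tilde\gamma(z)-\gamma_0),\qquad A_0^{-1}\tilde\gamma'(z),\qquad A_0^{-1}\tilde A(z)-I,\qquad A_0^{-1}\tilde A'(z)
\]
are all $O(\varepsilon)$, with an absolute constant. Identifying $\R^2$ with $\C$, we conclude that
\begin{equation}\label{spiral}
A_0^{-1}(h(z)-\gamma_0)=\tfrac1{10}e^{iz}+O(\varepsilon),\qquad A_0^{-1}Dh(z)=\tfrac1{10}D(e^{iz})+O(\varepsilon).
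\end{equation}
Here $e^{-1}\le\abs{e^{iz}}\le e$, and $D(e^{iz})$ is a rotation multiplied by $\abs{e^{iz}}$.

Choose $n$ to be a sufficiently large absolute constant. Then~\eqref{spiral} gives $\det Dh(z)>0$ and $h(z)\in\gamma_0+\frac12A_0\DD$. By~\eqref{inside} the segment from $h(z)$ to $\gamma(\varepsilon x)$ lies in $\Omega^*$. Consequently $h$ is an essential, locally injective harmonic mapping of the cylinder $\{\abs y<1\}/2\pi nN\Z$ into $\Omega^*$. This cylinder has modulus $2/(nN)$.

By Proposition~\ref{straighten}, every ring of modulus less than $2/(nN)$ admits a harmonic homeomorphism onto $\Omega^*$. Together with Theorem~B(ii), this proves Theorem~\ref{sufficient} with $c=2/n$. \qed

\section{Proof of Theorem~\ref{exact}}\label{exactsection}

The substitution $x=s\sigma$ in~\eqref{lambda} gives
\begin{equation}\label{lambda2}
\lambda(s,\beta)=\frac{s}{\pi\sqrt{\beta(1-\beta)(s+\beta)}}\int_0^1\frac{s\sqrt{\sigma(1-\sigma)(1+s\sigma)}}{s\sigma+\beta}\,d\sigma.
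\end{equation}
This is strictly increasing in $s$. It tends to infinity as $\beta\to0$ or $\beta\to1$, locally uniformly in $s$. Hence the minimum in~\eqref{lambda} is attained, and $\Lambda$ is continuous and strictly increasing.

Both directions of the proof rest on the Schwarz--Christoffel integral
\begin{equation}\label{SC}
X_{s,\beta}(z)=\frac1{\pi\sqrt{\beta(1-\beta)(s+\beta)}}\int_0^z\frac{\sqrt{\zeta(\zeta+1)(s-\zeta)}}{\zeta+\beta}\,d\zeta,\qquad\im z>0,
\end{equation}
where the root is positive on $(0,s)$. The derivative is purely imaginary on $(-1,0)$, and the constant makes $\re X_{s,\beta}$ jump by $1$ at $-\beta$. Thus
\begin{equation}\label{values}
\re X_{s,\beta}(-1)=-1,\qquad X_{s,\beta}(0)=0,\qquad X_{s,\beta}(s)=\lambda(s,\beta).
\end{equation}

\subsection{Existence}

Let $t\ge\Lambda(s)$. Choose $\beta$ with $\lambda(s,\beta)=t$, and write $X=X_{s,\beta}$. We apply the shear construction of~\cite{CS}, as was done with other functions in~\cite[\S\S4.3, 5]{IKO2}.

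Since $X'$ is positive on $(-\infty,-1)$ and on $(0,s)$, the function $u=\re X$ extends by even reflection to a harmonic function in $\TR(s)$. Let $\alpha_1,\alpha_2,\alpha_3$ be the angles under which the intervals $(-1,-\beta)$, $(-\beta,0)$, $(s,\infty)$ are seen from a point $z$ of the upper half-plane. Then
\[
\abs{2\arg X'(z)}=\abs{\alpha_2-\alpha_1-\alpha_3}\le\alpha_1+\alpha_2+\alpha_3<\pi-\arg(z+1).
\]
Hence $u_x\ge\abs{X'(z)}\sin(\frac12\arg(z+1))>0$. For fixed $y>0$ this bound is not integrable as $x\to\pm\infty$, because $\abs{X'(z)}\asymp\abs z^{1/2}$ at infinity. It follows that
\[
h(z)=u(z)+i\im z
\]
maps each horizontal line other than $\R$ homeomorphically onto itself. By~\eqref{values} it also maps $(-\infty,-1)$ onto itself and $(0,s)$ onto $(0,t)$. So $h$ is a harmonic homeomorphism of $\TR(s)$ onto $\TR(t)$.

Now let $t>\Lambda(s)$, and put $r=1+2t$. Choose $s'>s$ with $\Lambda(s')\le t$. We have just found a harmonic homeomorphism of $\TR(s')$ onto a ring similar to $\C\setminus([-1,1]\cup[r,\infty))$, and hence onto the latter ring. Restrict it to a relatively compact essential subring of modulus greater than $\Mod\TR(s)$. For small $\varepsilon$ the image avoids the set $x^2+y^2/\varepsilon^2\le1$. After the stretch $x+iy\mapsto x+iy/\varepsilon$ we have an essential injective harmonic mapping into $\GR(r)$. Proposition~\ref{straighten} yields a harmonic homeomorphism $\TR(s)\onto\GR(r)$.

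\subsection{Choice of a direction}

For the converse let $r=1+2t$ and
\[
Y=\C\setminus(K\cup[r,\infty)),\qquad\text{where }K=[-1,1]\text{ or }K=\overline\DD.
\]
Suppose that $h\colon\CY_\tau\onto Y$ is a harmonic homeomorphism, with $\tau=\Mod\TR(s)$. We may assume that it preserves orientation. From now on $Y$ carries the conformal structure transported by $h$.

In this structure the linear functions $\xi_\alpha(w)=\re(e^{-i\alpha}w)$ are harmonic and have no critical points. On the simply connected domain $Y\setminus(-\infty,-1)$ choose their conjugates $v_\alpha$ to depend continuously on $\alpha$. Since $\xi_\alpha+iv_\alpha$ has positive Jacobian,
\begin{equation}\label{monotone}
v_\alpha\text{ is strictly increasing in the direction }e_\alpha=ie^{i\alpha}.
\end{equation}

We have $\max_K\xi_\alpha<\xi_\alpha(r)$ for $\abs\alpha<\alpha_0$, where $\alpha_0=\pi/2$ for the segment and $\alpha_0=\arccos(1/r)$ for the disk. The maximum is attained at a single point $p_\alpha$, equal to $1$ or to $e^{i\alpha}$ respectively. Consider the monotone limits
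\[
P^\pm(\alpha)=\lim_{\delta\searrow0}v_\alpha(p_\alpha\pm\delta e_\alpha),\qquad R^\pm(\alpha)=\lim_{\delta\searrow0}v_\alpha(r\pm\delta e_\alpha).
\]
The strip $\xi_\alpha(p_\alpha)<\xi_\alpha<\xi_\alpha(r)$ lies in $Y$. Apply~\eqref{monotone} to lines in this strip and let them approach its sides. We find that the four limits are finite, with $P^-\le P^+$ and $R^-\le R^+$.

The functions $P^+,R^+$ are infima of continuous functions, and $P^-,R^-$ are suprema. So the disjoint sets $\{P^+<R^-\}$ and $\{R^+<P^-\}$ are open in $(-\alpha_0,\alpha_0)$. Neither is empty. Indeed, for $\alpha=-\alpha_0$ we have $r=p_\alpha+3\delta e_\alpha$ with some $\delta>0$. By~\eqref{monotone},
\[
v_\alpha(p_\alpha+\delta e_\alpha)<v_\alpha(r-\delta e_\alpha).
\]
This persists for nearby $\alpha$ and gives $P^+<R^-$. In the same way $R^+<P^-$ near $\alpha_0$.

By connectedness there is an $\alpha$ for which the intervals $[P^-,P^+]$ and $[R^-,R^+]$ meet. Fix it, and subtract a constant from $v_\alpha$ so that both intervals contain $0$.

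After a similarity we have coordinates $\xi+i\eta$ in which $e_\alpha$ points upward and $K$ is centered at $-\frac12$. In these coordinates $K$ projects onto $-1\le\xi\le0$ and the ray projects onto $\xi\ge t'$. Here $t'=t$ for the segment and $t'=(r\cos\alpha-1)/2$ for the disk, so that $0<t'\le t$. The conjugate $v$ of $\xi$ has the following property.
\begin{equation}\label{signs}
\begin{gathered}
\text{On the lines $\xi=0$ and $\xi=t'$ we have $v>0$ above}\\
\text{the omitted point and $v<0$ below it.}
\end{gathered}
\end{equation}

\subsection{The modulus estimate}

Let $Y^+$ be the set of points of $Y$ from which the upward vertical ray stays in $Y$. Define $Y^-$ likewise with downward rays. These domains are simply connected and cover $Y$. Their intersection consists of the strip $S=\{0<\xi<t'\}$ and the half-plane $H=\{\xi<-1\}$.

Continue $v$ from $S$ to functions $v^\pm$ on $Y^\pm$. They differ by a constant in $H$. Applying~\eqref{monotone} to lines in $H$ as before, we find real numbers $a,b$ such that $v^+-a=v^-+b$ in $H$, and such that on the line $\xi=-1$
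\begin{equation}\label{signs2}
v^+>a\text{ above }K,\qquad -v^->b\text{ below }K.
\end{equation}
The vertical sections of $Y^\pm$ are connected. By~\eqref{monotone}, the mappings $X^\pm=\xi\pm iv^\pm$ are therefore injective on $Y^\pm$. One is conformal and the other anticonformal.

Introduce the polygonal domain
\[
Q_a=\C\setminus\big(\{\re X\le-1,\ \im X\le a\}\cup\{0\le\re X\le t',\ \im X\le0\}\big).
\]
It has interior angles $3\pi/2$ at $-1+ia$, $0$ and $t'$, and a vertical channel of width $1$ between the first two of these vertices. Map the upper half-plane conformally onto $Q_a$ so that $-1$, $0$, $\infty$ correspond to $-1+ia$, $0$ and the infinite sector. By the Schwarz--Christoffel formula this mapping has the form~\eqref{SC}, with some parameters $s_a>0$ and $\beta_a\in(0,1)$. In particular,
\begin{equation}\label{param}
t\ge t'=\lambda(s_a,\beta_a)\ge\Lambda(s_a).
\end{equation}

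Put $\tau_a=\Mod\TR(s_a)$. The upper half-plane is one half of the symmetric ring $\TR(s_a)$. So there is a conformal mapping $Z_a$ of $Q_a$ onto the rectangle $(0,\pi)\times(0,\tau_a)$, with $\re Z_a=0$ on the horizontal edge $(0,t')$ and $\re Z_a=\pi$ on the infinite horizontal edge. All of this applies to $b$ as well.

Let $U^+=(X^+)^{-1}(Q_a)$ and $U^-=(X^-)^{-1}(Q_b)$. These open sets are disjoint. By~\eqref{signs} and~\eqref{signs2} they cover all of $Y$ except for the level sets
\[
\Gamma_0=S\cap\{v=0\},\qquad\Gamma_1=H\cap\{v^+=a\}.
\]
Define $\theta\colon Y\to\R/2\pi\Z$ by
\[
\theta=\re Z_a\circ X^+\ \text{ on }U^+,\qquad\theta=-\re Z_b\circ X^-\ \text{ on }U^-,
\]
with $\theta=0$ on $\Gamma_0$ and $\theta=\pi$ on $\Gamma_1$. This function is locally Lipschitz, because $Z_a$ and $Z_b$ extend analytically across the open horizontal edges.

It has degree $\pm1$ around $K$. To check this, take a rectangle slightly larger than $[-1,0]\times[-R,R]$, with $R$ large. Its top lies in $U^+$ and its bottom in $U^-$. By~\eqref{monotone} its right side crosses $\Gamma_0$ once and its left side crosses $\Gamma_1$ once.

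Apply the Cauchy--Schwarz inequality on each horizontal circle of $\CY_\tau$, and then the conformal invariance of the Dirichlet integral. Denoting area by $\abs\cdot$, we obtain
\begin{equation}\label{energy}
\begin{split}
2\pi\tau&\le\iint_{\CY_\tau}\abs{\nabla(\theta\circ h)}^2\\
&=\abs{Z_a(X^+(U^+))}+\abs{Z_b(X^-(U^-))}\le\pi(\tau_a+\tau_b).
\end{split}
\end{equation}
Thus $\max\{s_a,s_b\}\ge s$, and~\eqref{param} gives $t\ge\Lambda(s)$. This completes the proof of~(i).

\subsection{The critical Gr\"otzsch ring}

It remains to exclude $t=\Lambda(s)$ when $K$ is the disk. In that case~\eqref{param} gives $s_a,s_b\le s$, so equality holds throughout~\eqref{energy}. Hence $\theta\circ h=\pm x+\mathrm{const}$, and $h^{-1}(U^+)$ is a rectangle forming one half of $\CY_\tau$. The holomorphic function $Z_a\circ X^+\circ h$ has real part $\pm x+\mathrm{const}$, so it is a rigid motion of this rectangle onto $Z_a(Q_a)$. Therefore $X^+(U^+)=Q_a$. Moreover, as $X$ approaches an interior point of a vertical edge of $Q_a$, its preimage leaves every compact subset of $Y$.

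Regard $\eta$ as a harmonic function of $X$ in the half-strip
\[
-1<\re X<0,\qquad\im X<\abs a+1.
\]
It is positive there and increasing in $\im X$. It is bounded, since the top side of the half-strip is a compact subset of $Q_a$. When $X$ approaches one of the vertical sides below the height $\min\{a,0\}$, its preimage must tend to $-1$ or to $0$, the only points of $\partial Y$ on the lines $\xi=-1$ and $\xi=0$. So $\eta$ vanishes on these parts of the sides.

By the Phragm\'en--Lindel\"of principle, $\eta\to0$ as $\im X\to-\infty$. But the line $\re X=-\frac12$ corresponds to points above the top of the disk $K$, where $\eta>\frac12$. This contradiction proves~(ii). \qed

\section{Concluding remarks}\label{conclude}

\begin{remark}
From~\eqref{lambda2} one finds
\[
\Lambda(s)\sim\frac{4}{3\pi}\,s\quad(s\to\infty),\qquad\Lambda(s)\sim\frac{25\sqrt5}{128}\,s^2\quad(s\to0),
\]
with the minimizing $\beta$ tending to $\frac12$ and $\frac45$ respectively. The thresholds obtained from power functions in~\cite[Remark~5.2]{IKO2} are asymptotic to $\frac23s$ and $s^{3/2}$. Recall that $\Mod_@\TR(s)=\Mod\TR(s)=\log(16s)+o(1)$ for large $s$. Since $\frac4{3\pi}<\frac12$, the extremal mappings for large $s$ violate the inequality $\Mod_@\Omega^*\ge\log\cosh\Mod\Omega$ proposed in~\cite[Conjecture~1.3]{IKO2}.
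\end{remark}

\begin{remark}
Proposition~\ref{straighten} contains the Domain Comparison Principle of~\cite[Problem~1.5]{IKO2} for nondegenerate targets. It also gives the Target Comparison Principle~\cite[Problem~1.6]{IKO2} for rings, except possibly when $\Mod\Omega$ equals the critical modulus of the larger target. Theorem~\ref{exact} shows that the critical modulus is attained for some targets and not for others.
\end{remark}

In conformal geometry the Teichm\"uller ring is extremal among all rings that separate two given pairs of points. We do not know whether this remains true in the harmonic setting.

\begin{question}
Suppose that a ring $\Omega^*$ separates $\{-1,0\}$ from $\{t,\infty\}$, where $t>0$. Is $M(\Omega^*)\le M(\TR(t))$?
\end{question}

At infinity the extremal mappings of Theorem~\ref{exact} have the same cubic singularity as the harmonic Koebe function. An affirmative answer would thus be a doubly connected counterpart of the sharp form of Theorem~C, with $\frac16$ in place of $\frac1{16}$, which appears in a recent preprint of Zhong~\cite{Zh}.

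\begin{thebibliography}{99}

\bibitem{AM} A. Abdelkader and D. M. Mount, \emph{Economical Delone sets for approximating convex bodies}, 16th Scandinavian Symposium and Workshops on Algorithm Theory, 2018.

\bibitem{AIM} K. Astala, T. Iwaniec, and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem{CS} J. Clunie and T. Sheil-Small, \emph{Harmonic univalent functions}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{9} (1984), 3--25.

\bibitem{DLLM} B. Deng, J. Li, Y. Liu, and X.-N. Ma, \emph{The higher-dimensional Nitsche conjecture: sharp bounds and rigidity}, arXiv:2608.27303.

\bibitem{Du} P. Duren, \emph{Harmonic mappings in the plane}, Cambridge University Press, 2004.

\bibitem{HeS} Z.-X. He and O. Schramm, \emph{Fixed points, Koebe uniformization and circle packings}, Ann. of Math. (2) \textbf{137} (1993), 369--406.

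\bibitem{HS} W. Hengartner and G. Schober, \emph{Harmonic mappings with given dilatation}, J. London Math. Soc. (2) \textbf{33} (1986), 473--483.

\bibitem{IKKO} T. Iwaniec, N.-T. Koh, L. V. Kovalev, and J. Onninen, \emph{Existence of energy-minimal diffeomorphisms between doubly connected domains}, Invent. Math. \textbf{186} (2011), 667--707.

\bibitem{IKO1} T. Iwaniec, L. V. Kovalev, and J. Onninen, \emph{The Nitsche conjecture}, J. Amer. Math. Soc. \textbf{24} (2011), 345--373.

\bibitem{IKO2} T. Iwaniec, L. V. Kovalev, and J. Onninen, \emph{Harmonic mapping problem and affine capacity}, arXiv:1001.2124; Proc. Roy. Soc. Edinburgh Sect. A \textbf{141} (2011), 1017--1030. Statement numbers refer to the arXiv version.

\bibitem{Ka} D. Kalaj, \emph{Sharp width bounds for hyperbolic harmonic annuli}, arXiv:2612.05854.

\bibitem{KLZ} D. Kalaj, J. Liu, and J.-F. Zhu, \emph{On an Iwaniec--Kovalev--Onninen conjecture for harmonic quasiconformal annulus mappings}, arXiv:2609.29795.

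\bibitem{KL} L. V. Kovalev and L. Li, \emph{On the existence of harmonic mappings between doubly connected domains}, arXiv:1604.01139.

\bibitem{Na} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. (2) \textbf{60} (1954), 383--396.

\bibitem{Ni} J. C. C. Nitsche, \emph{On the module of doubly-connected regions under harmonic mappings}, Amer. Math. Monthly \textbf{69} (1962), 781--782.

\bibitem{We} A. Weitsman, \emph{Univalent harmonic mappings of annuli and a conjecture of J. C. C. Nitsche}, Israel J. Math. \textbf{124} (2001), 327--331.

\bibitem{Zh} D. Zhong, \emph{A proof of the Clunie--Sheil-Small conjecture $\abs{a_2}\le5/2$ for normalized univalent harmonic maps}, arXiv:2612.42600.

\end{thebibliography}

\end{document}
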